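\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{mathtools,amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Leb}{\mathcal{L}^1}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\spt}{\mathrm{supp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\optgeo}{\mathrm{OptGeo}}
\newcommand{\geo}{\mathrm{Geo}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cd}{\mathrm{CD}}

\begin{document}

\begin{abstract}
We give a short proof that $\cd_{\loc}(K,N)$ implies $\cd(K,N)$ on essentially non-branching length spaces with a locally finite measure, a theorem of Cavalletti--Milman and Li. It starts from the definitions and uses only textbook tools.
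\end{abstract}

\title[A Short Proof of the Globalization Theorem]{A Short Proof of the Globalization Theorem for $\cd(K,N)$ on locally finite Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Lott--Villani \cite{LV} and Sturm \cite{S1,S2} expressed a lower bound on Ricci curvature and an upper bound on dimension through an entropy inequality along optimal transports, the \textit{curvature-dimension condition} $\cd(K,N)$.

On general metric-measure spaces this condition is not local \cite{R}. Cavalletti and Milman \cite{CMi} proved that it is local on essentially non-branching spaces of finite volume, and Li \cite{Li} removed the restriction on the volume. The purpose of this paper is to give a simpler proof of the complete result.

\begin{theorem}[Local-to-Global property]\label{thm:main}
Let $K\in\R$ and $N\in(1,\infty)$. Suppose that $(X,d,\m)$ is an essentially non-branching metric-measure space, that $\m$ is locally finite, and that $(\spt(\m),d)$ is a length space. If $(X,d,\m)$ satisfies $\cd_{\loc}(K,N)$, then it satisfies $\cd(K,N)$.
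\end{theorem}

The same proof works when the hypothesis is weakened to the reduced condition $\cd^*_{\loc}(K,N)$ of Bacher--Sturm \cite{BS}; see Remark~\ref{rmk:reduced}.

The problem is to split the Jacobian of a transport into a longitudinal and a transversal factor. Building on \cite{CS,C}, Cavalletti and Milman do so by slicing the transport along the level sets of an intermediate-time Kantorovich potential $\varphi_s$. They use the ray decomposition of $\m$ and the localization of curvature to rays \cite{CMo1}, and obtain a change-of-variable formula by comparing two disintegrations. They then let $s$ vary, bootstrap the regularity in this formula, and apply a third-order theory of the potentials to reach the ``L-Y'' decomposition of the Jacobian. The other proofs known to us, in \cite{Li} and, for the costs $d^p$, in \cite{ACCMS}, follow this scheme.

We keep the slicing, the change-of-variable formula and the concluding use of H\"older's inequality from \cite{CMi}. However, we fix $s$ once and for all, and organize the argument around the function
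\[
P(x,t)=\max_y\big[(t-s)\varphi_s(y)-\tfrac12 d^2(x,y)\big],
\]
which is convex in $t$. Along a transport geodesic $\gamma$ its derivative is $\partial_tP(\gamma_t,t)=\varphi_s(\gamma_s)$, the propagated potential $\Phi^t_s$ of \cite{CMi}. Write $k=\partial_t^2P(\gamma_t,t)$, let $J_t$ be the Jacobian along $\gamma$, and let $\ell$ be the length of $\gamma$. There are three steps.
\begin{enumerate}
\item Testing the maximum with points of $\gamma$ itself gives $\ell^2/k\le L(t)$ for an \emph{affine} function $L$ with $L(s)=1$. This is all that H\"older's inequality needs. It replaces the third-order theory, the bootstrap and the ``L-Y'' decomposition.
\item For fixed $x$, the substitution $a=\partial_tP(x,t)$ is a monotone change of one real variable. By Fubini's theorem, $kJ_t$ is therefore the density of $\m$ along the geodesics of almost every slice.
\item The geodesics of a slice thus already parametrize the needles we need. Sliding mass along them shows that $kJ_t$ is a $\cd(K\ell^2,N)$ density. No ray decomposition has to be constructed.
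\end{enumerate}
Everything takes place on a compact set of geodesics, so the total mass of $\m$ plays no role. We quote no result about $\cd$ spaces. In particular, neither the measure contraction property nor the existence of optimal maps is an input.

Section~\ref{sec:prelim} contains the definitions, the basic properties of densities, and step (1).

Section~\ref{sec:L1} carries out steps (2) and (3).

Section~\ref{sec:final} combines them into a proof of Theorem~\ref{thm:main}. A one-dimensional lemma is left to the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Curvature-Dimension Condition}
A \emph{metric-measure space} $(X,d,\m)$ is a complete separable metric space with a locally finite Borel measure. We write $\p_2(X,\m)$ for the set of probability measures $\mu=\rho\,\m$ with finite second moment, and put $\E_N(\mu)\coloneqq\int\rho^{1-1/N}\dd\m$. Let $\geo(X)$ be the space of constant speed minimizing geodesics $\gamma\colon[0,1]\to X$, with $e_t(\gamma)\coloneqq\gamma_t$ and $\ell(\gamma)\coloneqq d(\gamma_0,\gamma_1)$. A probability measure $\nu$ on $\geo(X)$ belongs to $\optgeo(\mu_0,\mu_1)$ if $(e_0,e_1)_\#\nu$ is an optimal coupling of $\mu_0,\mu_1$ for the cost $d^2$. We always write $\mu_t\coloneqq(e_t)_\#\nu$. When $\mu_t=\rho_t\m$, we set
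\[
J_t(\gamma)\coloneqq 1/\rho_t(\gamma_t).
\]
Then $0<J_t<\infty$ holds $\nu$-a.e., and $\E_N(\mu_t)=\int J_t^{1/N}\dd\nu$.

The \emph{distortion coefficients} are
\[
\sigma^{(t)}_{K,N}(\theta)\coloneqq\frac{\sin(t\theta\sqrt{K/N})}{\sin(\theta\sqrt{K/N})},\qquad
\tau^{(t)}_{K,N}(\theta)\coloneqq t^{1/N}\sigma^{(t)}_{K,N-1}(\theta)^{1-1/N}.
\]
The quotient is read as $t$ if $K\theta^2=0$ and as $+\infty$ if $K\theta^2\ge N\pi^2$. Imaginary arguments give hyperbolic functions, here and below.

\begin{definition}
The space satisfies $\cd(K,N)$ if any $\mu_0,\mu_1\in\p_2(X,\m)$ admit $\nu\in\optgeo(\mu_0,\mu_1)$ such that $\mu_t\ll\m$ and
\begin{equation}\label{eq:CD}
\E_{N'}(\mu_t)\ge\int\Big[\tau^{(1-t)}_{K,N'}(\ell)J_0^{1/N'}+\tau^{(t)}_{K,N'}(\ell)J_1^{1/N'}\Big]\dd\nu
\end{equation}
for all $t\in[0,1]$ and $N'\ge N$. It satisfies $\cd_{\loc}(K,N)$ if each $o\in\spt(\m)$ has a neighborhood $X_o$ such that this holds whenever $\mu_0,\mu_1$ are supported in $X_o$.
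\end{definition}

\begin{definition}
A \emph{regular plan} is an element of $\optgeo(\mu_0,\mu_1)$ with $\mu_0,\mu_1\in\p_2(X,\m)$. The space is \emph{essentially non-branching} if each regular plan is concentrated on a Borel set in which no two distinct geodesics agree on an interval $[0,t]$ with $t>0$.
\end{definition}

Besides the disintegration theorem on Polish spaces, we use the following classical facts.
\begin{itemize}
\item In a geodesic space, measures with finite second moments are joined by an element of $\optgeo$. Optimality is preserved by conditioning on a set of geodesics, by restriction to a time interval, and by weak limits within a compact set of geodesics. Monotone couplings on $\R$ are optimal. See \cite[Chapters 4, 5 and 7]{V}.
\item For an optimal coupling of compactly supported $\mu_0,\mu_1$ there are continuous functions $\varphi$ on $\spt(\mu_0)$ and $\psi$ on $\spt(\mu_1)$ such that $\varphi(x)+\psi(y)\le d^2(x,y)/2$, with equality on the support of the coupling \cite[Theorem 5.10]{V}.
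\item An injective Borel map between Borel subsets of Polish spaces sends Borel sets to Borel sets \cite[Theorem 15.1]{Kec}.
\item A non-decreasing function $p$ on an interval is differentiable a.e. If $p$ has a finite positive derivative at each point of a Borel set $A$, then $p$ is injective on $A$ and
\begin{equation}\label{eq:area}
\Leb(p(A))=\int_Ap'\dd t.
\end{equation}
\end{itemize}
We also record two consequences of H\"older's inequality. For $\alpha,\beta>0$, $\mu=\rho\,\m$ and a Borel set $A$ of finite measure,
\begin{gather}
\frac{d^2(x,z)}{\alpha+\beta}\le\frac{d^2(x,y)}{\alpha}+\frac{d^2(y,z)}{\beta},\label{eq:triangle}\\
\int_A\rho^{1-1/N}\dd\m\le\m(A)^{1/N}\mu(A)^{1-1/N}.\label{eq:holder}
\end{gather}

From now on \textbf{$(X,d,\m)$ satisfies the hypotheses of Theorem~\ref{thm:main}}, and $\tau^{(t)}$ means $\tau^{(t)}_{K,N}$. We may assume that $\spt(\m)=X$. Indeed, a plan with $\mu_t\ll\m$ for all rational $t$ is concentrated on geodesics in $\spt(\m)$, so the hypotheses pass to $\spt(\m)$, and the conclusion passes back to $X$.

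\begin{lemma}\label{lem:proper}
$X$ is proper and geodesic. In particular, $\m$ is finite on bounded sets.
\end{lemma}

\begin{proof}
Let $B=B_r(o)$ be so small that $\overline B\subset X_o$, $\m(B_{2r}(o))<\infty$ and $4Kr^2<(N-1)\pi^2$. Given $x\in B$ and $0<\varepsilon<r$, apply \eqref{eq:CD} to the normalized restrictions of $\m$ to $B$ and to $B\cap B_{\varepsilon/2}(x)$. For $t=1-\varepsilon/(4r)$ the measure $\mu_t$ is concentrated on $B_\varepsilon(x)$, so \eqref{eq:holder} gives
\[
\m(B_\varepsilon(x))^{1/N}\ge\E_N(\mu_t)\ge\m(B)^{1/N}\min_{\theta\le2r}\tau^{(1-t)}(\theta)>0.
\]
This bound does not depend on $x$, hence $B$ is totally bounded. So $X$ is a complete, locally compact length space, and the Hopf--Rinow theorem applies.
\end{proof}

\subsection{Density Functions}\label{sec:density}
The results of this subsection are known, see \cite{S2,RS,CMo2,Kel} and \cite[Section 9]{CMi}. We need only local versions, which have short proofs. The first is the mixing argument of Rajala--Sturm \cite{RS}.

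\begin{lemma}\label{lem:mixing}
Let $\nu$ be a regular plan.
\begin{enumerate}
\item For $t\in(0,1)$, the conditional measures of $\nu$ given $\gamma_t=x$ are Dirac masses for $\mu_t$-a.e.\ $x$.
\item If $t_0<t_1$ and $[t_0,t_1]\subsetneq[0,1]$, then the restriction of $\nu$ to $[t_0,t_1]$, reparametrized on $[0,1]$, is the only element of $\optgeo(\mu_{t_0},\mu_{t_1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a partition $0=r_0<\dots<r_n=1$, any concatenation of plans in $\optgeo(\mu_{r_{i-1}},\mu_{r_i})$ belongs to $\optgeo(\mu_0,\mu_1)$. Indeed, $d^2(\gamma_0,\gamma_1)\le\sum_i d^2(\gamma_{r_{i-1}},\gamma_{r_i})/(r_i-r_{i-1})$ by \eqref{eq:triangle}, and the mean of the right-hand side is the optimal cost $\int\ell^2\dd\nu$. So the coupling is optimal and equality holds a.e., which makes the concatenated curves geodesics.

Let $t\in(0,1)$, and let $\nu'\in\optgeo(\mu_0,\mu_1)$ satisfy $(e_t)_\#\nu'=\mu_t$. Denote by $\alpha_x$ and $\beta_x$ the laws of $\gamma|_{[0,t]}$ and $\gamma|_{[t,1]}$ under $(\nu+\nu')/2$, given $\gamma_t=x$. By the above, $\int\alpha_x\otimes\beta_x\dd\mu_t(x)$ defines a regular plan. It is concentrated on a non-branching set, so $\beta_x$ is a Dirac mass for a.e.\ $x$. Reversing time, so is $\alpha_x$. This proves (1), and also that $\nu'=\nu$.

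For (2), replace the part of $\nu$ over $[t_0,t_1]$ by any element of $\optgeo(\mu_{t_0},\mu_{t_1})$. The resulting plan has the same marginals as $\nu$ at $t_0$ and $t_1$. One of these times lies in $(0,1)$, so the plan equals $\nu$.
\end{proof}

If $\nu$ is regular and $\nu(H)>0$, then $\nu^H\coloneqq\nu\llcorner H/\nu(H)$ is regular. Whenever $\mu_t\ll\m$, its Jacobian satisfies
\begin{equation}\label{eq:conditioning}
J^H_t\ge\nu(H)J_t\quad\text{$\nu$-a.e.\ on $H$, with equality if $0<t<1$.}
\end{equation}
The inequality holds because $\nu\llcorner H\le\nu$, and the equality follows from Lemma~\ref{lem:mixing}(1).

\begin{proposition}[Local density inequality]\label{prop:local}
For each compact $Y\subset X$ there is $\delta>0$, with $K\delta^2<(N-1)\pi^2$, such that every regular plan $\nu$ concentrated on geodesics in $Y$ has the following properties.
\begin{enumerate}
\item $\mu_t\ll\m$ for all $t\in[0,1]$.
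\item Let $0\le t_0<t_1\le1$, $\lambda\in(0,1)$ and $t=(1-\lambda)t_0+\lambda t_1$. For $\nu$-a.e.\ $\gamma$ with $\theta\coloneqq(t_1-t_0)\ell(\gamma)<\delta$,
\begin{equation}\label{eq:local}
J_t^{1/N}\ge\tau^{(1-\lambda)}(\theta)J_{t_0}^{1/N}+\tau^{(\lambda)}(\theta)J_{t_1}^{1/N}.
\end{equation}
\item If $t_n\to t$ in $[0,1]$, then $\liminf_nJ_{t_n}\ge J_t$ holds $\nu$-a.e. If moreover $0<t<1$, then $J_{t_n}\to J_t$ holds $\nu$-a.e.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\delta$ such that $K(6\delta)^2<(N-1)\pi^2$ and every closed ball $\overline B_{3\delta}(y)$, $y\in Y$, lies in some $X_o$. Choose $\varepsilon\in(0,1)$ with $\varepsilon\,\mathrm{diam}(Y)<\delta$.

\textbf{Absolute continuity.} By induction it suffices to show that $\mu_r\ll\m$ implies $\mu_t\ll\m$ when $r<t<r'\coloneqq\min\{r+\varepsilon,1\}$. Suppose instead that $\mu_t$ charges a compact $\m$-null set $Z$. After conditioning $\nu$, we may assume that $\mu_t(Z)=1$ and $\mu_r(B_\delta(y))=1$ for some $y\in Y$. Then $\mu_{r'}$ is supported in $\overline B_{2\delta}(y)$. As $\m$ has full support, $\mu_{r'}$ is a weak limit of measures $\eta_n\in\p_2(X,\m)$ supported in $\overline B_{3\delta}(y)$.

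Let $\nu_n\in\optgeo(\mu_r,\eta_n)$ be given by $\cd_{\loc}(K,N)$. Its geodesics have length at most $4\delta$ and lie in the compact ball $B=\overline B_{5\delta}(y)$. By compactness and Lemma~\ref{lem:mixing}(2), $\nu_n$ converges weakly to the restriction of $\nu$ to $[r,r']$. Thus $\zeta_n\coloneqq(e_\lambda)_\#\nu_n\to\mu_t$ for $\lambda=(t-r)/(r'-r)$. For any bounded open $U\supset Z$, \eqref{eq:CD} and \eqref{eq:holder} yield
\[
0<\E_N(\mu_r)\min_{\theta\le4\delta}\tau^{(1-\lambda)}(\theta)\le\E_N(\zeta_n)\le\m(U)^{1/N}+\m(B)^{1/N}\zeta_n(X\setminus U)^{1-1/N}.
\]
The last term tends to $0$ and $\m(U)$ can be arbitrarily small, a contradiction.

\textbf{The inequality for $[t_0,t_1]\ne[0,1]$.} Let $y\in Y$, and let $H$ be a Borel subset of $\{\gamma:\gamma_{t_0}\in B_\delta(y),\ \theta<\delta\}$ of positive measure. By Lemma~\ref{lem:mixing}(2), the restriction of $\nu^H$ to $[t_0,t_1]$ is the plan provided by $\cd_{\loc}(K,N)$. Hence \eqref{eq:CD} and \eqref{eq:conditioning} show that \eqref{eq:local} holds after integration over $H$. The integrals are finite by \eqref{eq:holder}. Since $H$ is arbitrary and finitely many balls $B_\delta(y)$ cover $Y$, \eqref{eq:local} follows.

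\textbf{Continuity.} We may assume that all $t_n$ lie strictly on one side of $t$. Fix $t'$ on that side with $|t'-t|<\varepsilon$. Applying \eqref{eq:local} to the times $t,t_n,t'$ and dropping the term with $t'$, we get $J_{t_n}\ge(1-o(1))J_t$ a.e. If $0<t<1$, we can also fix $t'$ on the other side, and the times $t',t,t_n$ give $J_t\ge(1-o(1))J_{t_n}$. This proves (3). The remaining case $[t_0,t_1]=[0,1]$ of (2) follows from (3) by letting $t_1\uparrow1$ along a sequence, with $t$ fixed.
\end{proof}

\subsection{The Intermediate-time Potential}\label{sec:potential}

\begin{convention}\label{conv}
Until the end of Section~\ref{sec:L1}, we fix $s\in(0,1)$ and a regular plan $\nu$ whose support $G$ is compact and contains no constant geodesic. We put $Y\coloneqq\{\gamma_t:\gamma\in G,\ t\in[0,1]\}$, a compact set.
\end{convention}

Take potentials $\varphi,\psi$ for $(e_0,e_1)_\#\nu$ and define the continuous function
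\[
\varphi_s(y)\coloneqq\max_{x\in e_0(G)}\Big[\varphi(x)-\frac{d^2(x,y)}{2s}\Big],\qquad y\in X.
\]
Let $\gamma\in G$ and $\ell=\ell(\gamma)$. By \eqref{eq:triangle},
\[
\varphi(\gamma_0)-\frac{d^2(\gamma_0,y)}{2s}\le\varphi_s(y)\le\frac{d^2(y,\gamma_1)}{2(1-s)}-\psi(\gamma_1).
\]
The two bounds coincide at $y=\gamma_s$. Therefore
\begin{equation}\label{eq:twosided}
\frac{s\ell^2}{2}-\frac{d^2(\gamma_0,y)}{2s}\le\varphi_s(y)-\varphi_s(\gamma_s)\le\frac{d^2(y,\gamma_1)}{2(1-s)}-\frac{(1-s)\ell^2}{2}.
\end{equation}
Insert the point $\gamma_t$ by means of \eqref{eq:triangle}, on the right if $t>s$ and on the left if $t<s$. This gives
\begin{equation}\label{eq:max}
2(t-s)\big(\varphi_s(y)-\varphi_s(\gamma_s)\big)\le d^2(\gamma_t,y)-d^2(\gamma_t,\gamma_s),\qquad y\in X,\ t\in(0,1).
\end{equation}
In other words, when $x=\gamma_t$, the point $y=\gamma_s$ attains the maximum in
\[
P(x,t)\coloneqq\max_{y\in Y}\big[(t-s)\varphi_s(y)-\tfrac12d^2(x,y)\big],\qquad(x,t)\in X\times(0,1).
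\]

The function $P$ is continuous, and convex in $t$. Let $p(x,t)$ be its right derivative in $t$. Let $D$ be the set of $(x,t)$ such that the non-decreasing function $p(x,\cdot)$ has a finite derivative at $t$, and call this derivative $k(x,t)$. By right-continuity, derivatives can be computed with rational increments, so $p$, $D$ and $k$ are Borel. By Fubini's theorem, $D$ has full $\m\otimes\Leb$-measure. Integrating $p$, we have
\begin{equation}\label{eq:taylor}
P(x,t+\varepsilon)=P(x,t)+p(x,t)\varepsilon+\tfrac12k(x,t)\varepsilon^2+o(\varepsilon^2),\qquad(x,t)\in D.
\end{equation}

The next lemma is the only second-order information we need. Item (2) does the work of the third-order bound in \cite[Section 5]{CMi}, which also rests on comparing second-order expansions along $\gamma$. For (3), compare \cite[Proposition 4.4]{CMi}.

\begin{lemma}\label{lem:key}
For each $\gamma\in G$ there is an affine function $L=L_\gamma$ with $L(s)=1$ such that, whenever $(\gamma_t,t)\in D$,
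\begin{enumerate}
\item $p(\gamma_t,t)=\varphi_s(\gamma_s)$;
\item $k(\gamma_t,t)>0$ and $k(\gamma_t,t)L(t)\ge\ell^2$;
\item $k(\gamma_t,t)\le\ell^2(1-s)/(1-t)$ if $t>s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=\varphi_s(\gamma_s)$. Taking $y=\gamma_{s+\varepsilon}$ in \eqref{eq:twosided} gives
\[
\varphi_s(\gamma_{s+\varepsilon})=a-\ell^2\big(\varepsilon+\tfrac12b_\varepsilon\varepsilon^2\big),\qquad-\frac1{1-s}\le b_\varepsilon\le\frac1s.
\]
Choose $\varepsilon_n\downarrow0$ such that $b_{\varepsilon_n}$ converges to some $b$, and set $L(t)\coloneqq1+b(t-s)$.

Now let $x=\gamma_t$ with $(x,t)\in D$, and write $k=k(x,t)$. By \eqref{eq:max}, the affine function $r\mapsto(r-s)a-\frac12(t-s)^2\ell^2$ touches $P(x,\cdot)$ from below at $t$. This proves (1).

For $c\in\R$, test the maximum defining $P(x,t-c\varepsilon)$ with $y=\gamma_{s+\varepsilon}$:
\begin{align*}
P(x,t-c\varepsilon)&\ge(t-s-c\varepsilon)\varphi_s(\gamma_{s+\varepsilon})-\tfrac12(t-s-\varepsilon)^2\ell^2\\
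&=P(x,t)-ac\varepsilon+\tfrac12\ell^2\varepsilon^2\big(2c-1-b_\varepsilon(t-s)\big)+O(\varepsilon^3).
\end{align*}
Comparing with \eqref{eq:taylor} along $\varepsilon_n$, we find
\[
kc^2-2\ell^2c+\ell^2L(t)\ge0\qquad\text{for all }c\in\R.
\]
As $\ell>0$, this forces $k>0$, and the choice $c=\ell^2/k$ gives (2).

Finally let $t,r\in(s,1)$. By \eqref{eq:triangle},
\[
\frac{d^2(y,\gamma_1)}{1-s}\le\frac{d^2(y,x)}{r-s}+\frac{(1-t)^2\ell^2}{1-r},
\]
so the upper bound in \eqref{eq:twosided} implies
\[
P(x,r)\le(r-s)\Big[a-\frac{(1-s)\ell^2}{2}+\frac{(1-t)^2\ell^2}{2(1-r)}\Big].
\]
Equality holds at $r=t$, where the right-hand side has second derivative $\ell^2(1-s)/(1-t)$ in $r$. Together with \eqref{eq:taylor}, this proves (3).
\end{proof}

\begin{remark}
For orientation, consider a smooth transport $\gamma_t=y+(t-s)v(y)$ in $\R^n$, where $v=-\nabla\varphi_s$, and let $A=\mathrm{Id}+(t-s)\nabla v$. Then $k=\langle v,A^{-1}v\rangle$ and $L=\langle v,Av\rangle/|v|^2$, so (2) is the Cauchy--Schwarz inequality. By Cramer's rule, $k\det A/|v|^2$ is the minor of $A$ on $v^\perp$. This explains why $kJ_t$ is the transversal part of the Jacobian.
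\end{remark}

\section{Disintegration along Transport Geodesics}\label{sec:L1}

\subsection{Change of Variables}
Define $\Theta(\gamma,t)\coloneqq(\gamma_t,t)$ on $G\times(0,1)$. By Proposition~\ref{prop:local}(1), $\Theta_\#(\nu\otimes\Leb)=\rho\cdot\m\otimes\Leb$ for a finite Borel function $\rho$, and $\rho(\cdot,t)$ is a density of $\mu_t$ for a.e.\ $t$. A disintegration of $\nu\otimes\Leb$ over $\Theta$ gives, for a.e.\ $t$, a disintegration of $\nu$ over $e_t$. By Lemma~\ref{lem:mixing}(1) it consists of Dirac masses. Hence there is a Borel set $\Omega\subset G\times(0,1)$ of full measure on which $\Theta$ is injective, and we may assume that $\Theta(\Omega)\subset D\cap\{\rho>0\}$. Put
\[
h(\gamma,t)\coloneqq\frac{k(\gamma_t,t)}{\rho(\gamma_t,t)}\quad\text{on }\Omega,
\]
and $h\coloneqq1$ elsewhere. By Lemma~\ref{lem:key}, $0<h<\infty$.

The following is a form of the change-of-variable formula \cite[Theorem 11.4]{CMi}.

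\begin{proposition}\label{prop:cov}
There is a disintegration $\nu=\int_\R\nu_a\dd a$ into finite measures $\nu_a$ concentrated on $G_a\coloneqq\{\gamma\in G:\varphi_s(\gamma_s)=a\}$. For a.e.\ $a$, the map $e(\gamma,t)\coloneqq\gamma_t$ is injective on a Borel subset of $G_a\times(0,1)$ of full $\nu_a\otimes\Leb$-measure, and
\begin{equation}\label{eq:cov}
e_\#(h\cdot\nu_a\otimes\Leb)=\m\llcorner T_a
\end{equation}
for some Borel set $T_a\subset Y$.
\end{proposition}

\begin{proof}
By the definition of $h$, the map $\Theta$ pushes $h\cdot\nu\otimes\Leb$ forward to $k\cdot(\m\otimes\Leb)\llcorner\Theta(\Omega)$. Since $k>0$ on $\Theta(\Omega)$, the map $\Lambda(x,t)\coloneqq(x,p(x,t))$ is injective there. By \eqref{eq:area}, applied for each $x$, it pushes the latter measure forward to $(\m\otimes\Leb)\llcorner T$, where $T\coloneqq\Lambda(\Theta(\Omega))$ is Borel. By Lemma~\ref{lem:key}(1), the composition $\Xi=\Lambda\circ\Theta$ is given on $\Omega$ by $\Xi(\gamma,t)=(\gamma_t,\varphi_s(\gamma_s))$. Thus $\Xi$ is injective on $\Omega$, and
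\begin{equation}\label{eq:Xi}
\Xi_\#(h\cdot\nu\otimes\Leb)=(\m\otimes\Leb)\llcorner T.
\end{equation}

As $h>0$, \eqref{eq:Xi} shows that the law of $\varphi_s(\gamma_s)$ under $\nu$ is absolutely continuous. Multiplying the conditional probabilities by its density gives the measures $\nu_a$. For a.e.\ $a$, the set $\Omega\cap(G_a\times(0,1))$ has full $\nu_a\otimes\Leb$-measure, and $e$ is injective on it because $\Xi$ is. Let $T_a\coloneqq\{x:(x,a)\in T\}$. Evaluating \eqref{eq:Xi} on products $A\times Z$, with $Z\subset\R$ Borel and $A$ in a countable algebra generating the Borel sets of $X$, gives \eqref{eq:cov} for a.e.\ $a$.
\end{proof}

\subsection{Localization of $\cd_{\loc}(K,N)$}
We now pass the curvature bound to $h$. The use of the signed distance from a level set of $\varphi_s$ comes from \cite{C,CMi}. The device of stretching mass along rays and optimizing the stretch comes from \cite{CS} and \cite[Theorem 4.2]{CMo1}.

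\begin{proposition}\label{prop:needle}
For $\nu$-a.e.\ $\gamma$ we have $K\ell^2\le(N-1)\pi^2$, and $h(\gamma,\cdot)^{1/(N-1)}$ agrees a.e.\ with a continuous function $g=g_\gamma$ on $(0,1)$ satisfying
\begin{equation}\label{eq:needle}
g\big((1-\lambda)t_0+\lambda t_1\big)\ge\sigma^{(1-\lambda)}_{K,N-1}(\theta)g(t_0)+\sigma^{(\lambda)}_{K,N-1}(\theta)g(t_1),\qquad\theta=(t_1-t_0)\ell,
\end{equation}
for all $0<t_0<t_1<1$ and $\lambda\in(0,1)$.
\end{proposition}

\begin{proof}
We use arc length measured from $\gamma_s$. For $r\in I_\gamma\coloneqq(-s\ell,(1-s)\ell)$, write $\gamma[r]\coloneqq\gamma_{s+r/\ell}$ and $h_\gamma[r]\coloneqq h(\gamma,s+r/\ell)$. Fix $a$ with $\nu_a\neq0$ for which the conclusions of Proposition~\ref{prop:cov} hold.

\textbf{Arc length extends to a $1$-Lipschitz function.} Let
\[
u\coloneqq\dist(\cdot,\{\varphi_s\ge a\})-\dist(\cdot,\{\varphi_s\le a\}).
\]
This function is $1$-Lipschitz on each of the two closed sets, and a geodesic from one set to the other meets their intersection. So $u$ is $1$-Lipschitz on $X$. Let $\gamma\in G_a$. By \eqref{eq:max}, $\gamma_s$ is a nearest point to $\gamma_t$ in $\{\varphi_s\ge a\}$ if $t>s$, and in $\{\varphi_s\le a\}$ if $t<s$. In either case the distance is positive, so $\gamma_t$ lies in the other set. Hence
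\begin{equation}\label{eq:u}
u(\gamma[r])=r\qquad\text{for }\gamma\in G_a,\ r\in I_\gamma.
\end{equation}

\textbf{Slide mass along the geodesics.} Fix $\beta>0$ and $c\in\R$. For $r\in\R$ and $\lambda\in[0,1]$, put
\[
r_\lambda\coloneqq(1-\lambda)r+\lambda(\beta r+c),\qquad w_\lambda\coloneqq\partial_r r_\lambda=1-\lambda+\lambda\beta.
\]
Let $W\coloneqq\{(\gamma,r)\in G_a\times\R:r_0,r_1\in I_\gamma\}$, and suppose that $M\coloneqq(\nu_a\otimes\Leb)(W)$ is positive. Let $\tilde\nu$ be the law of the geodesic $\lambda\mapsto\gamma[r_\lambda]$ under $M^{-1}(\nu_a\otimes\Leb)\llcorner W$.

The plan $\tilde\nu$ is optimal. Indeed, since $u$ is $1$-Lipschitz, every coupling of its endpoint marginals costs at least as much as an optimal coupling of their images under $u$. By \eqref{eq:u}, the increasing map $r\mapsto\beta r+c$ induces an optimal coupling of these images, and its cost equals that of $\tilde\nu$.

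The marginal of $\tilde\nu$ at time $\lambda$ is the image under $(\gamma,r)\mapsto\gamma[r]$ of the measure $(Mw_\lambda)^{-1}\nu_a\otimes\Leb$, restricted to $\{(\gamma,r_\lambda):(\gamma,r)\in W\}$. By Proposition~\ref{prop:cov}, this map is injective off a null set and sends $\ell^{-1}h_\gamma[r]\,\nu_a\otimes\Leb$ to $\m\llcorner T_a$. So $\tilde\nu$ is regular, and its Jacobian at time $\lambda$ is
\[
\tilde J_\lambda=M\ell(\gamma)^{-1}\,w_\lambda\,h_\gamma[r_\lambda]\qquad\text{for a.e. }(\gamma,r)\in W.
\]
The geodesics of $\tilde\nu$ lie in $Y$. Proposition~\ref{prop:local}(2), at the times $0,\frac12,1$, therefore gives
\begin{equation}\label{eq:beta}
\Big(\frac{1+\beta}{2}\,h_\gamma\Big[\frac{r_0+r_1}{2}\Big]\Big)^{1/N}\ge\tau^{(1/2)}(|r_1-r_0|)\Big(h_\gamma[r_0]^{1/N}+\big(\beta h_\gamma[r_1]\big)^{1/N}\Big)
\end{equation}
for a.e.\ $(\gamma,r)\in W$ with $|r_1-r_0|<\delta$. Here $\delta$ depends only on $Y$. If $M=0$, this statement is vacuous.

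\textbf{Optimize the stretch.} For fixed $\beta$, \eqref{eq:beta} is a Borel condition on $(\gamma,r_0,r_1)$. Integrate over $a$ and $c$. It follows that, for $\nu$-a.e.\ $\gamma$ and a.e.\ $(r_0,r_1)\in I_\gamma^2$ with $|r_1-r_0|<\delta$, \eqref{eq:beta} holds for all rational $\beta>0$, and hence for all $\beta>0$. Write $g_0,g_{1/2},g_1$ for the values of $h_\gamma^{1/(N-1)}$ at $r_0,\frac{r_0+r_1}2,r_1$, and choose $\beta=g_1/g_0$. After multiplication by $(2g_0)^{1/N}$, \eqref{eq:beta} reads
\[
(g_0+g_1)^{1/N}g_{1/2}^{1-1/N}\ge\sigma^{(1/2)}_{K,N-1}(|r_1-r_0|)^{1-1/N}(g_0+g_1),
\]
that is, $g_{1/2}\ge\sigma^{(1/2)}_{K,N-1}(|r_1-r_0|)(g_0+g_1)$. In the time variable, with $g=h(\gamma,\cdot)^{1/(N-1)}$ and $\kappa=K\ell^2/(N-1)$, this says that
\begin{equation}\label{eq:midpoint}
g(t-\varepsilon)+g(t+\varepsilon)\le2\cos(\varepsilon\sqrt\kappa)\,g(t)
\end{equation}
for a.e.\ $(t,\varepsilon)$ with $t\pm\varepsilon\in(0,1)$ and $0<\varepsilon<\delta/(2\ell)$. Lemma~\ref{lem:1d} completes the proof.
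\end{proof}

\section{From $\cd_{\loc}(K,N)$ to $\cd(K,N)$}\label{sec:final}

\subsection{The Global Density Inequality}

\begin{theorem}\label{thm:pointwise}
Let $\nu$ be any regular plan and let $s\in(0,1)$. Then $\mu_s\ll\m$ and
\begin{equation}\label{eq:global}
J_s^{1/N}\ge\tau^{(1-s)}(\ell)J_0^{1/N}+\tau^{(s)}(\ell)J_1^{1/N}\qquad\nu\text{-a.e.}
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Plans as in Convention~\ref{conv}.} Absolute continuity is Proposition~\ref{prop:local}(1). The function $g_\gamma(t)$ is jointly measurable, being a limit of averages of $h(\gamma,\cdot)^{1/(N-1)}$. By Fubini's theorem there is a set $S\subset(0,1)$ of full measure such that, for each $t\in S$,
\begin{equation}\label{eq:gJ}
(\gamma_t,t)\in D\quad\text{and}\quad g_\gamma(t)^{N-1}=k(\gamma_t,t)J_t(\gamma)\qquad\text{for $\nu$-a.e. }\gamma.
\end{equation}
Choose three sequences in $S$: $s_n\downarrow s$, $t_0^n\downarrow0$ and $t_1^n\uparrow1$, with $s_n>s$ and $t_0^n<s<t_1^n$. Discarding a null set, fix $\gamma$ for which Proposition~\ref{prop:needle} holds, and for which \eqref{eq:gJ} and Proposition~\ref{prop:local}(3) hold along these sequences. Items (3) and (2) of Lemma~\ref{lem:key} give, respectively,
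\[
g(s)^{N-1}=\lim_nk(\gamma_{s_n},s_n)J_{s_n}\le\ell^2J_s
\]
and, for $t_i=t_i^n$,
\[
L(t_i)>0,\qquad\ell^2J_{t_i}\le L(t_i)\,g(t_i)^{N-1}.
\]
Write $s=\lambda_0t_0+\lambda_1t_1$ with $\lambda_0+\lambda_1=1$, and let $\theta=(t_1-t_0)\ell$. By H\"older's inequality and \eqref{eq:needle}, and since $L$ is affine with $L(s)=1$,
\begin{align*}
\sum_{i=0,1}\tau^{(\lambda_i)}(\theta)\big(\ell^2J_{t_i}\big)^{1/N}
&\le\sum_{i=0,1}\big(\lambda_iL(t_i)\big)^{1/N}\Big(\sigma^{(\lambda_i)}_{K,N-1}(\theta)\,g(t_i)\Big)^{1-1/N}\\
&\le L(s)^{1/N}g(s)^{1-1/N}\le\big(\ell^2J_s\big)^{1/N}.
\end{align*}
Let $n\to\infty$. Since $K\ell^2\le(N-1)\pi^2$, the two coefficients on the left converge in $(0,\infty]$ to $\tau^{(1-s)}(\ell)$ and $\tau^{(s)}(\ell)$. Moreover $\liminf_nJ_{t_i^n}\ge J_i>0$. This proves \eqref{eq:global}.

\textbf{General plans.} By inner regularity, $\nu$ is concentrated on a countable disjoint union of sets $H$ of positive measure, each of which is either $\{\ell=0\}$ or a compact subset of $\{\ell>0\}$. The theorem holds for each $\nu^H$. In the second case this has just been shown. In the first case the marginals do not depend on time, and $\tau^{(t)}(0)=t$. Summing over $H$ gives $\mu_s\ll\m$, and \eqref{eq:conditioning} transfers \eqref{eq:global} from the plans $\nu^H$ to $\nu$.
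\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu_0,\mu_1\in\p_2(X,\m)$. By Lemma~\ref{lem:proper} there is $\nu\in\optgeo(\mu_0,\mu_1)$. For every $N'\ge N$ the space satisfies $\cd_{\loc}(K,N')$ by definition, so Theorem~\ref{thm:pointwise} applies to this same $\nu$ with $N'$ in place of $N$. Integrating \eqref{eq:global} against $\nu$ gives \eqref{eq:CD} for $0<t<1$. As $J_s<\infty$ and $J_0>0$, \eqref{eq:global} also forces $K\ell^2<(N'-1)\pi^2$ a.e. Hence \eqref{eq:CD} is an equality for $t=0,1$.
\end{proof}

\begin{remark}\label{rmk:reduced}
The condition $\cd^*_{\loc}(K,N)$ is defined like $\cd_{\loc}(K,N)$, with $\sigma_{K,N'}$ in place of $\tau_{K,N'}$. Under this hypothesis, Section~\ref{sec:prelim} and \eqref{eq:beta} hold with the same replacement and the same proofs. The factor $2\cos(\varepsilon\sqrt\kappa)$ in \eqref{eq:midpoint} becomes
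\[
2\cos\big(\varepsilon\ell\sqrt{K/N}\big)^{N/(N-1)}=2-\kappa\varepsilon^2+O(\varepsilon^4),
\]
so Lemma~\ref{lem:1d} still applies. Thus Proposition~\ref{prop:needle} and Theorem~\ref{thm:pointwise} hold as stated, and the space satisfies $\cd(K,N)$.
\end{remark}

\appendix
\section{One-dimensional Densities}

The following fact is standard; compare the appendix of \cite{CMi}.

\begin{lemma}\label{lem:1d}
Let $g\colon(0,1)\to(0,\infty)$ be measurable, $\kappa\in\R$ and $\varepsilon_0>0$. Suppose that
\[
g(t-\varepsilon)+g(t+\varepsilon)\le C(\varepsilon)g(t)
\]
for a.e.\ $(t,\varepsilon)$ with $t\pm\varepsilon\in(0,1)$ and $0<\varepsilon<\varepsilon_0$, where $C(\varepsilon)=2-\kappa\varepsilon^2+o(\varepsilon^2)$. Then $\kappa\le\pi^2$, and $g$ has a continuous representative. For $0<t_0<t<t_1<1$, this representative satisfies
\begin{equation}\label{eq:sturm}
g(t)\ge\frac{\sin((t_1-t)\sqrt\kappa)}{\sin((t_1-t_0)\sqrt\kappa)}\,g(t_0)+\frac{\sin((t-t_0)\sqrt\kappa)}{\sin((t_1-t_0)\sqrt\kappa)}\,g(t_1),
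\end{equation}
with linear interpolation on the right if $\kappa=0$.
\end{lemma}

\begin{proof}
Shrink $\varepsilon_0$ so that $C\le3$. For a.e.\ $t$ we then have $g\le3g(t)$ a.e.\ within distance $\min\{\varepsilon_0,t,1-t\}$ of $t$. So $g$ is locally essentially bounded. For $0\le\chi\in C_c^\infty(0,1)$ and a.e.\ small $\varepsilon$, the hypothesis gives
\[
\int g(t)\,\frac{\chi(t+\varepsilon)+\chi(t-\varepsilon)-C(\varepsilon)\chi(t)}{\varepsilon^2}\dd t\le0.
\]
Letting $\varepsilon\to0$, we obtain $g''+\kappa g\le0$ in distributions. If $F\in C^1$ solves $F''=g$, then $g+\kappa F$ agrees a.e.\ with a concave function. Hence $g$ has a continuous representative, which is non-negative.

Suppose that $\kappa(t_1-t_0)^2<\pi^2$. Then the Dirichlet Green function of $-\partial_t^2-\kappa$ on $[t_0,t_1]$ is non-negative. So a smooth supersolution lies above the solution with the same boundary values. Applying this to mollifications of $g$ and passing to the limit gives \eqref{eq:sturm}.

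If $\kappa>\pi^2$, choose $t_0$ with $g(t_0)>0$ and $t_0+\pi/\sqrt\kappa<1$. For fixed $t\in(t_0,t_0+\pi/\sqrt\kappa)$, the right-hand side of \eqref{eq:sturm} tends to $+\infty$ as $t_1\uparrow t_0+\pi/\sqrt\kappa$, which is impossible. Thus $\kappa\le\pi^2$, and \eqref{eq:sturm} holds for all $0<t_0<t<t_1<1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCMS} A.~Akdemir, F.~Cavalletti, A.~Colinet, R.~McCann and F.~Santarcangelo, \emph{Independence of synthetic curvature dimension conditions on transport distance exponent}, arXiv:2007.10980.

\bibitem{BS} K.~Bacher and K.-T.~Sturm, \emph{Localization and tensorization properties of the curvature-dimension condition for metric measure spaces}, J. Funct. Anal. \textbf{259} (2010), 28--56.

\bibitem{C} F.~Cavalletti, \emph{Decomposition of geodesics in the Wasserstein space and the globalization property}, arXiv:1209.5909.

\bibitem{CMi} F.~Cavalletti and E.~Milman, \emph{The globalization theorem for the curvature-dimension condition}, Invent. Math. \textbf{226} (2021), 1--137.

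\bibitem{CMo2} F.~Cavalletti and A.~Mondino, \emph{Optimal maps in essentially non-branching spaces}, Commun. Contemp. Math. \textbf{19} (2017), 1750007.

\bibitem{CMo1} F.~Cavalletti and A.~Mondino, \emph{Sharp and rigid isoperimetric inequalities in metric-measure spaces with lower Ricci curvature bounds}, Invent. Math. \textbf{208} (2017), 803--849.

\bibitem{CS} F.~Cavalletti and K.-T.~Sturm, \emph{Local curvature-dimension condition implies measure-contraction property}, J. Funct. Anal. \textbf{262} (2012), 5110--5127.

\bibitem{Kec} A.~S.~Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{Kel} M.~Kell, \emph{Transport maps, non-branching sets of geodesics and measure rigidity}, Adv. Math. \textbf{320} (2017), 520--573.

\bibitem{Li} Z.~Li, \emph{The globalization theorem for $\cd(K,N)$ on locally finite spaces}, arXiv:2212.07962.

\bibitem{LV} J.~Lott and C.~Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. \textbf{169} (2009), 903--991.

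\bibitem{R} T.~Rajala, \emph{Failure of the local-to-global property for $\cd(K,N)$ spaces}, arXiv:1305.6436.

\bibitem{RS} T.~Rajala and K.-T.~Sturm, \emph{Non-branching geodesics and optimal maps in strong $\cd(K,\infty)$-spaces}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 831--846.

\bibitem{S1} K.-T.~Sturm, \emph{On the geometry of metric measure spaces. I}, Acta Math. \textbf{196} (2006), 65--131.

\bibitem{S2} K.-T.~Sturm, \emph{On the geometry of metric measure spaces. II}, Acta Math. \textbf{196} (2006), 133--177.

\bibitem{V} C.~Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\end{thebibliography}
\end{document}
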